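\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\MH}{{\rm MH}}
\newcommand{\cod}{{\rm cod}\,}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\Exp}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\exend}{\hspace*{\fill}$\Diamond$}

\title[The depth of a complex]{The depth of a complex: tight bounds on the number of rounds of cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A filter reduces a Lefschetz complex to its homology in rounds of shallow cancellations, and the number of rounds is the height of its depth poset.
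We determine how many rounds the best filter may need.
For complexes with $n$ cells over a field with $q$ elements, the answer is $\Theta(n/\max\{1,\log_q n\})$, with absolute constants.
Over every prime field, including the rationals, it is attained by $2$-dimensional regular CW complexes.
For simplicial complexes we prove the weaker lower bound $\Omega(n^{1/3}/\log n)$, which holds over every field and for acyclic $2$-complexes.
Modulo $2$, the deepest example known to us from earlier work needs three rounds.
We also show that the depth poset of a given filter can be computed in matrix multiplication time, and that computing it is at least as hard as multiplying Boolean matrices.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A filter on a complex determines the birth-death pairs of persistent homology, and some of them, the shallow pairs, form a gradient in the sense of Forman~\cite{For98}.
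Edelsbrunner, Lipi\'nski, Mrozek and Soriano-Trigueros~\cite{ELMS} proved that repeatedly canceling the shallow pairs exhausts all birth-death pairs.
They organized the dependencies between these cancellations in the \emph{depth poset}, whose height is the number of rounds, and they computed this poset with two matrix reductions.
Later work studies its behavior under transpositions~\cite{ELMSZ} and its use in simplification~\cite{LFLM}.
A complex with $n$ cells needs at most $n/2$ rounds, as D{\l}otko and Wagner~\cite{DW} had noted for iterated Morse complexes.

\smallskip
A large number of rounds may be the fault of the filter.
The \emph{depth} of a complex is therefore defined in \cite[Section~9.2]{ELMS} by minimizing over all filters, and it is asked there whether the depth can exceed one, its value for a Dunce hat.
The work closest to ours is by Furmanek, Mazur and Soriano-Trigueros~\cite{FMS}.
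They show that the depth is one less than the \emph{Morse height}, the least number of successive gradients that reduce the complex to its homology.
They find a non-regular CW complex of Morse height three modulo $2$, and CW complexes of Morse height $h$ modulo every prime $p \geq 2h$.
In the latter family the field grows with the height, so it gives no unbounded sequence over a fixed finite field.

\smallskip
We determine the largest Morse height up to an absolute constant factor, for every field, both for Lefschetz complexes and for regular CW complexes.
Modulo $2$ it is $\Theta(n/\log n)$ in both classes.
In particular, the depth is unbounded over every field, and over a finite field a good filter always beats the bound $n/2$ by a logarithmic factor.
The depth remains unbounded for simplicial complexes, where we obtain a polynomial lower bound that does not match the upper bound.

\smallskip
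The upper bound adapts the majority argument familiar from Ramsey theory.
The lower bounds use random complexes.
Izhakian, Janson and Rhodes~\cite{IJR} showed that the largest triangular submatrix of a random matrix has logarithmic size, which limits the first round.
The difficulty lies in the later rounds, whose matrices depend on all earlier choices.
To handle them we borrow two tools from random matrix theory, Odlyzko's bound~\cite{Odl88} and the Fourier method of Hal\'asz~\cite{Hal77}.

\smallskip
Section~\ref{sec:2} describes the results informally, and Section~\ref{sec:3} translates the problem into Gaussian elimination.
Section~\ref{sec:4} proves the upper bound, and Section~\ref{sec:5} the matching lower bounds.
Section~\ref{sec:6} treats simplicial complexes.
Section~\ref{sec:7} accelerates the algorithm of~\cite{ELMS}, and Section~\ref{sec:8} lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
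\section{Overview of the Main Results}
\label{sec:2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\F$ be a field with $q$ elements whose prime field has $p$ elements; both numbers may be infinite.
Set $\lambda_q(n) = \max\{1,\log_q n\}$ and $\lambda_\infty(n) = 1$.
There is an absolute constant $c>0$ such that, for large $n$, the largest Morse height of a complex with at most $n$ cells lies between the following bounds.
\begin{center}
\smallskip
\begin{tabular}{l|c|c|l}
 class & lower bound & upper bound & Theorems \\ \hline
 Lefschetz & $cn/\lambda_q(n)$ & $8n/\lambda_q(n)$ & \ref{thm:upper}, \ref{thm:tight} \\
 regular CW & $cn/\lambda_p(n)$ & $8n/\lambda_p(n)$ & \ref{thm:upper}, \ref{thm:regular} \\
 simplicial & $cn^{1/3}/\log n$ & $8n/\lambda_p(n)$ & \ref{thm:upper}, \ref{thm:simplicial}
\end{tabular}
\smallskip
\end{center}

\subsection{Saving a Logarithm}

In the boundary matrix, a gradient is a triangular submatrix.
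A matrix of large rank need not contain a large one, but the next round can make up for this.

\begin{example}[complement of the identity]
Let $M$ be the $r \times r$ matrix modulo $2$ with zeros on the diagonal and ones elsewhere.
No row has two zeros, so a round cancels at most two pairs.
However, canceling the entry in row $1$ and column $2$ turns the rows and columns $3, \ldots, r$ into an identity matrix, which the second round removes entirely.
\exend
\end{example}

In general, two rounds suffice to lower the rank from $r$ to at most $r - \log_q r$.

\subsection{Saving No More}

Ordering the rows and columns amounts to $O(\log n)$ bits of freedom per canceled pair.
On the other hand, a round with $k$ pairs requires about $k^2/2$ zeros.
We show that in a suitable random complex these zeros are unlikely, and that their probabilities multiply across the rounds.
The average round therefore has size $O(\lambda_q(n))$.

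\subsection{Cones over Cycles}

Triangulating a polygon adds many cells, and with them many ways to cancel.
We limit this freedom by triangulating each polygon as a cone.

\begin{example}[cone over a hexagon]
Let $t_1, \ldots, t_6$ be the triangles of the cone over a hexagon with edges $e_1, \ldots, e_6$.
Cancel $t_1$ with the edge it shares with $t_2$, and then $t_2$ with the edge it shares with $t_3$.
Within the hexagon, the boundary of $t_3$ is now the arc $e_1+e_2+e_3$.
Canceling $t_3$ with $e_1$ amounts to exchanging $e_1$ for this arc in the basis of the $1$-chains.
\exend
\end{example}

After any sequence of cancellations, we are left with a basis that consists of arcs and edges.
Such a basis has a short description, however long the polygons are.
This lets us bound the progress of all possible rounds at once.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:3}
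%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All constants are absolute, and ``large'' means larger than an absolute constant.
In particular, nothing depends on $\F$ except through $\lambda_p$ and $\lambda_q$.

\subsection{Rounds in a Matrix}

A \emph{pivot} of a matrix $M$ is a pair $(s,t)$ with $M[s,t] \neq 0$.
To \emph{cancel} it, we delete row $s$ and column $t$ and replace every other entry by
\begin{equation}
\label{eq:cancel}
  M[x,y] - M[x,t]\, M[s,t]^{-1} M[s,y].
\end{equation}
This lowers the rank by one.
If a sequence of cancellations uses the rows $R$ and the columns $T$, then $M[R,T]$ is invertible and the result is its Schur complement.
That is, from each remaining column we have subtracted the unique combination of the columns in $T$ that agrees with it on $R$.
The symmetric description holds for the rows.

\begin{definition}[round]
A list of pivots $(s_1,t_1), \ldots, (s_r,t_r)$ is \emph{triangular} if $M[s_l,t_i] = 0$ for all $l > i$.
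A \emph{round} cancels all pivots of a triangular list.
We write $h(M)$ for the least number of rounds after which no non-zero entry remains.
\end{definition}

\begin{proposition}[splitting a round]
\label{prop:split}
After canceling any pivot of a triangular list, the other pivots form a triangular list, in the same order.
\end{proposition}
\begin{proof}
By \eqref{eq:cancel}, canceling $(s_j,t_j)$ changes $M[s_l,t_i]$ only if $l < j < i$.
\end{proof}

\subsection{Depth and Morse Height}

A \emph{Lefschetz complex} $X$ is a finite graded basis of a chain complex over $\F$; its elements are the \emph{cells}.
We write $\Delta$ for the boundary matrix and $\Delta_j$ for the block whose columns are the $j$-cells.
Canceling a pivot $(s,t)$ of $\Delta_j$ removes the cells $s$ and $t$, applies \eqref{eq:cancel} to $\Delta_j$, and deletes a column of $\Delta_{j-1}$ and a row of $\Delta_{j+1}$.
This preserves the homology, and therefore the ranks of all blocks other than $\Delta_j$.
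A set of disjoint pivots is a \emph{gradient} if its pivots in each $\Delta_j$ can be listed triangularly, which restates the absence of closed gradient paths.
See \cite[Sections~3 and~4]{ELMS} for details.

\smallskip
The \emph{Morse height}, $\MH(X)$, is the least number of gradients whose successive cancellation makes $\Delta$ zero~\cite{FMS}.
A \emph{filter} orders the cells so that each comes after its facets.
A pivot $(s,t)$ is \emph{shallow} if $s$ is the last facet of $t$ and $t$ is the first cofacet of $s$.
The \emph{height} of the filter is the number of times we have to cancel all shallow pairs until $\Delta$ is zero.

\begin{theorem}[{\cite[Theorem~15]{FMS}}]
\label{thm:FMS}
$\MH(X)$ is the minimum height of a filter on $X$. \qed
\end{theorem}

Thus the depth of a complex with $\Delta \neq 0$ is $\MH(X)-1$, and we state all bounds for $\MH$.

\begin{proposition}[reduction to matrices]
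\label{prop:matrices}
We have $\MH(X) \geq h(\Delta_j)$ for every $j$.
If $X$ has $n$ cells and $h(M) \leq H$ for all matrices of rank at most $n/2$ over a field that contains the entries of $\Delta$, then $\MH(X) \leq 2H$.
\end{proposition}
\begin{proof}
Consider gradients that make $\Delta$ zero.
Their pivots in $\Delta_j$ form rounds of $\Delta_j$, because deleting rows and columns does not change the other entries.
The number of these pivots is the rank of $\Delta_j$, which proves the first claim.
For the second, note that the blocks with even $j$ involve disjoint sets of cells and can be reduced simultaneously.
Afterwards we do the same for odd $j$.
\end{proof}

\subsection{Two Probabilistic Facts}

The first fact is a form of Odlyzko's bound~\cite{Odl88}.

\begin{proposition}[coin tossing]
\label{prop:coins}
Let $U$ be a subspace of a vector space, and suppose $u_1, \ldots, u_N$ span a space of dimension $\rho$ modulo $U$.
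If $\xi \in \{0,1\}^N$ is uniformly random, then $\Prob[x + \sum_i \xi_i u_i \in U] \leq 2^{-\rho}$ for every vector $x$.
\end{proposition}
\begin{proof}
Select $\rho$ of the $u_i$ that are independent modulo $U$.
Given the other coins, at most one outcome of their coins puts the sum in $U$.
\end{proof}

The second fact is the Chernoff bound, which holds for sampling without replacement by \cite[Theorem~4]{Hoe63}.
If $Y$ is the total of independent samples, each drawn without replacement from a list of numbers in $[0,1]$, then
\begin{equation}
\label{eq:chernoff}
  \Prob[Y \geq y] \leq 2^{-y} \quad \text{for } y \geq 6\, \Exp Y .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Upper Bound}
\label{sec:4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lemma}[two rounds]
\label{lem:two}
In a matrix $M$ of rank $r \geq 2$ over a finite field with $q$ elements, two rounds suffice to cancel at least $\log_q r$ pivots.
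\end{lemma}
\begin{proof}
Let $T_0$ be a set of $r$ pairwise different columns.
As long as $T_{i-1}$ has at least two elements, choose a row $s_i$ that is not constant on $T_{i-1}$, and let $a_i$ be one of its most frequent values there.
Let $T_i \subseteq T_{i-1}$ consist of the columns with this value, and choose $t_i \in T_{i-1} \setminus T_i$.
The process ends with $T_k = \{t_0\}$ for some $k \geq \log_q r$.
By construction,
\[
  M[s_i,t_i] \neq a_i \quad \text{and} \quad M[s_i,t_l] = a_i \ \text{ for $l > i$ and for $l = 0$}.
\]
If all $a_i$ vanish, then $(s_k,t_k), \ldots, (s_1,t_1)$ is triangular and we are done.

\smallskip
Otherwise, let $j$ be the first index with $a_j \neq 0$.
In the first round we cancel the triangular list $(s_j,t_0), (s_{j-1},t_{j-1}), \ldots, (s_1,t_1)$.
For $l > j$, the columns $t_l$ and $t_0$ agree on $s_1, \ldots, s_j$, so this round subtracts column $t_0$ from column $t_l$.
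The new entry in row $s_i$ is $M[s_i,t_l] - a_i$, which is zero for $l > i$ and non-zero for $l = i$.
Hence $(s_k,t_k), \ldots, (s_{j+1},t_{j+1})$ is triangular, and the second round brings the total to $k$.
\end{proof}

\begin{theorem}[upper bound]
\label{thm:upper}
Every Lefschetz complex $X$ with $n$ cells satisfies $\MH(X) \leq 8n/\lambda_q(n)$.
If $X$ is a CW complex, then $\MH(X) \leq 8n/\lambda_p(n)$.
\end{theorem}
\begin{proof}
For $q \geq n$, the bound $n/2$ suffices.
Let $q < n$, and let $M$ have rank at most $n/2$.
While the rank is at least $\sqrt n$, Lemma~\ref{lem:two} lowers it by at least $\frac12 \log_q n$ in two rounds.
This happens at most $n/\log_q n$ times, and afterwards we cancel one pivot per round.
Since $\log_q n \leq 2\sqrt n$, we get
\[
  h(M) \leq 2n/\log_q n + \sqrt n \leq 4n/\log_q n .
\]
Now apply Proposition~\ref{prop:matrices}.
For a CW complex, the entries of $\Delta$ lie in the prime field.
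\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deep Regular CW Complexes}
\label{sec:5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Morse height of a CW complex depends only on the prime field.
Until Theorem~\ref{thm:tight}, we therefore assume that $\F$ is $\Zspace_p$ or $\mathbb Q$.\providecommand{\Zspace}{\mathbb Z}

\subsection{Random Necklaces}

Consider the graph with vertices $a_i, b_i$ and directed edges $a_ia_{i+1}$, $a_ib_i$, $b_ia_{i+1}$, for $i$ modulo $2m$.
A point $\xi \in \{0,1\}^{2m}$ defines the simple cycle that passes from $a_i$ to $a_{i+1}$ directly if $\xi_i = 0$, and via $b_i$ if $\xi_i = 1$.
The \emph{random necklace} is obtained by attaching disks along the cycles of $m$ independent, uniformly random points.
It is a $2$-dimensional regular CW complex with $11m$ cells.
We identify the columns of $\Delta_2$ with these points, and each of its $6m$ rows with an affine function, namely $\xi_i$ or $1-\xi_i$.
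Call an affine function \emph{sparse} if it is non-zero and involves at most $m/25$ variables.

\begin{lemma}[no sparse relations]
\label{lem:sparse}
With probability $1-o(1)$, the columns of $\Delta_2$ are linearly independent, and no sparse function vanishes on $0.9m$ or more of them.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:coins}, a point lies in the span of the earlier ones with probability at most $2^{-m}$.
This gives the first claim.
For the second, fix a set $S$ of $\lfloor m/25 \rfloor$ variables and a set $T$ of $\lceil 0.9m \rceil$ columns.
A sparse function in these variables vanishes on $T$ only if the rows $\xi_i$, $i \in S$, and the all-ones row are dependent on $T$.
Exposing one row at a time, we see that this has probability at most $m2^{0.04m-0.9m}$.
By the entropy bound on binomial coefficients, there are at most $2^{0.29m}$ sets $S$ and $2^{0.47m}$ sets $T$.
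The total is at most $m2^{-0.1m}$.
\end{proof}

\subsection{Anti-concentration}

Proposition~\ref{prop:coins} would give a lower bound of order $n/\log n$ for every field.
To get the dependence on $p$ we use the following inequality of Hal\'asz type; compare~\cite{Hal77} and the version for real vectors in~\cite{FJZ}.

\begin{lemma}[simultaneous zeros]
\label{lem:halasz}
Let $\ell_1, \ldots, \ell_k$ be affine functions such that every non-trivial linear combination involves at least $kL$ variables, for an integer $L \geq 1$.
Then they all vanish at a uniformly random $0$-$1$ point with probability at most $(1/p + 1/\sqrt L)^k$.
\end{lemma}
\begin{proof}
Let $u_i \in \F^k$ be the vector of coefficients of the $i$-th variable.
After removing fewer than $kL$ of these vectors, the rest still span $\F^k$.
We can thus select $L$ disjoint bases $B_1, \ldots, B_L$ among them.
Suppose $p$ is finite, and let $y \in \F^k$ be uniformly random.
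By Fourier inversion and H\"older's inequality, the probability is at most
\[
  \Exp \prod_i \Bigl| \cos \frac{\pi \langle y,u_i \rangle}{p} \Bigr|
  \leq \prod_{j=1}^L \Bigl( \Exp \prod_{u \in B_j} \Bigl| \cos \frac{\pi \langle y,u \rangle}{p} \Bigr|^L \Bigr)^{1/L}
  = \Bigl( \frac1p \sum_{x \in \F} \Bigl| \cos \frac{\pi x}{p} \Bigr|^L \Bigr)^k .
\]
Inside the last bracket, the term $x=0$ contributes $1/p$.
The others contribute at most
$\int_{-1/2}^{1/2} \cos^L (\pi t) \, dt \leq \int_{\mathbb R} e^{-\pi^2 L t^2/2} \, dt \leq 1/\sqrt L$.
Over $\mathbb Q$, clear the denominators, reduce modulo a prime that divides none of the determinants of the $B_j$, and let this prime tend to infinity.
\end{proof}

\subsection{Counting Sequences of Rounds}

\begin{theorem}[deep regular CW complexes]
\label{thm:regular}
For every field and all large $n$, there is a $2$-dimensional regular CW complex $X$ with at most $n$ cells and $\MH(X) \geq cn/\lambda_p(n)$.
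\end{theorem}
\begin{proof}
Set $m = \lfloor n/11 \rfloor$, $k = \lceil 500 \lambda_p(m) \rceil$, and $L = \lfloor m/(25k) \rfloor$.
We show that the random necklace satisfies $h(\Delta_2) > m/(25k)$ with probability $1-o(1)$.
For large $m$, we have $L \geq m^{2/3}$.
Distinguishing $p < m^{1/3}$ from $p \geq m^{1/3}$, we get $1/p + m^{-1/3} \leq \max\{p^{-1/2}, m^{-1/6}\}$, and therefore
\begin{equation}
\label{eq:eighty}
  (1/p + 1/\sqrt L)^k \leq m^{-80} .
\end{equation}

\smallskip
Suppose that the conclusions of Lemma~\ref{lem:sparse} hold and that at most $m/(25k)$ rounds reduce $\Delta_2$ to zero.
Concatenate their triangular lists to $(s_1,t_1), \ldots, (s_m,t_m)$.
The functions $s_1, \ldots, s_m$ are linearly independent.
Let $J$ be the set of indices $j \geq 0.9m+1$ such that the pivots $j, j+1, \ldots, j+k$ belong to the same round.
Each round excludes at most $k$ indices, so $\#J \geq m/20$.
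For each $j \in J$, the following three conditions hold, the last by Proposition~\ref{prop:split}:
\begin{itemize}
 \item[(i)] the submatrix with rows $s_1, \ldots, s_{j-1}$ and columns $t_1, \ldots, t_{j-1}$ is invertible;
 \item[(ii)] no sparse function vanishes on all of $t_1, \ldots, t_{j-1}$;
 \item[(iii)] in the Schur complement of this submatrix, column $t_j$ is zero in the rows $s_{j+1}, \ldots, s_{j+k}$.
\end{itemize}

\smallskip
Now fix any sequence of linearly independent rows $s_1, \ldots, s_m$, any order of the columns, and any set $J$ of at least $m/20$ indices between $1$ and $m-k$.
Expose the columns in the given order.
Conditions (i) and (ii) are decided before $t_j$ is exposed; assume they hold.
For $1 \leq i \leq k$, let $\ell_i$ be $s_{j+i}$ minus the combination of $s_1, \ldots, s_{j-1}$ that agrees with it on $t_1, \ldots, t_{j-1}$.
These functions are also determined by the earlier columns, and (iii) says that they all vanish at $t_j$.
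A non-trivial combination of the $\ell_i$ is non-zero and vanishes on $t_1, \ldots, t_{j-1}$.
By (ii), it involves more than $m/25 \geq kL$ variables.
Lemma~\ref{lem:halasz} and \eqref{eq:eighty} thus bound the conditional probability of (iii) by $m^{-80}$.

\smallskip
It follows that the three conditions hold for all $j \in J$ with probability at most $m^{-4m}$.
There are at most $(6m)^m m^m 2^m$ choices for the rows, the order, and $J$, so the total probability tends to zero.
Proposition~\ref{prop:matrices} completes the proof.
\end{proof}

\begin{theorem}[tight bounds]
\label{thm:tight}
For every field and all large $n$, the largest Morse height of a Lefschetz complex with at most $n$ cells lies between $cn/\lambda_q(n)$ and $8n/\lambda_q(n)$.
For regular CW complexes, the same holds with $p$ in place of $q$.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:upper} and~\ref{thm:regular}, only the first lower bound is missing.
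Let $m = \lfloor n/3 \rfloor$, and choose $Q \subseteq \F$ with $\min\{q,m\}$ elements.
Consider the complex whose only non-zero block is a $2m \times m$ matrix with independent, uniformly random entries from $Q$.
Its columns are independent with probability at least $1 - m2^{-m}$.
Repeat the previous proof with $k = \lceil 500 \lambda_q(m) \rceil$, distinct rows $s_1, \ldots, s_m$, and without (ii).
Given the earlier columns and the entries of $t_j$ in the rows $s_1, \ldots, s_{j-1}$, condition (iii) prescribes $k$ further entries.
Its probability is at most $(\#Q)^{-k} \leq m^{-80}$, and the rest is unchanged.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deep Simplicial Complexes}
\label{sec:6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first find cycles in a graph whose arcs satisfy few linear relations.
Then we show that the cones over these cycles can be canceled only slowly.

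\subsection{Random Cycles}

Let $v$ be large, and let $K$ be the complete bipartite graph with $v$ vertices on each side.
Its $1$-chains form a space of dimension $v^2$, and we write $\cod U = v^2 - \dim U$ for a subspace $U$.
The cycles form a subspace $Z$ of dimension $(v-1)^2$.
A \emph{square} is a directed cycle $a\,b\,a'\,b'$ that starts on the first side, and its \emph{base} is the edge $ab$.
The squares with any one base form a basis of $Z$, and the same is true in every complete bipartite subgraph.
Set
\[
  d = \lfloor v/200 \rfloor, \qquad k = \lceil C_0 v \log v \rceil, \qquad m = v^2 - k ,
\]
in which $C_0$ is a sufficiently large constant.

\smallskip
To draw a \emph{random cycle}, choose $d$ squares $a_i b_i a_i' b_i'$ and $d$ vertices $c_1, \ldots, c_d = c_0$ on the second side, uniformly subject to all $5d$ vertices being distinct.
Then toss $d$ coins.
According to the $i$-th coin, the $i$-th \emph{block} of the cycle is the path $c_{i-1} a_i b_i a_i' c_i$ or $c_{i-1} a_i b_i' a_i' c_i$.
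The result is a simple cycle of length $4d$.
The $i$-th square and coin affect only the $i$-th block, and turning the coin changes the cycle by plus or minus this square.

\smallskip
An \emph{arc} is a non-empty set of consecutive positions along a cycle, possibly all of them.
We use the same symbol for the sum of the directed edges at these positions.
An arc of length $\ell$ contains at least $\ell/4 - 2$ whole blocks, and it is \emph{long} if $\ell \geq d$.
Call a subspace $U$ \emph{thin} if every $U' \supseteq U$ with $\dim U' \leq \dim U + d$ misses at least a tenth of all squares.

\begin{lemma}[arcs avoid subspaces]
\label{lem:arcs}
Fix a subspace $U$ and the positions of an arc $P$ that contains $e$ whole blocks of a random cycle.
\begin{itemize}
 \item[(i)] If $U$ is thin, then $\Prob[P \in U] \leq (39/40)^e$.
 This holds even after conditioning on all choices other than the squares and coins of these $e$ blocks.
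 \item[(ii)] If $P$ is long and $\cod U \geq k$, then $\Prob[P \in U] \leq v^{-100}$.
\end{itemize}
\end{lemma}
\begin{proof}
Expose the $e$ squares one at a time, and let $\rho$ be the dimension of their span modulo $U$.
By Proposition~\ref{prop:coins}, $\Prob[P \in U] \leq \Exp\, 2^{-\rho}$.
At each step, write $U'$ for the span of $U$ and the squares exposed so far.
In (i), the next square is uniform among those that avoid the known vertices.
These vertices meet a fraction of at most $10d/v \leq 1/20$ of all squares.
The next square thus lies outside $U'$ with conditional probability at least $1/20$, which gives $\Exp\, 2^{-\rho} \leq (39/40)^e$.

\smallskip
In (ii), we first choose a uniformly random edge $o$ and then draw the cycle from the vertices not in $o$.
By symmetry, this does not change its distribution.
Since $Z$ has dimension at least $k-2v$ modulo $U$, there are $k-2v$ squares with base $o$ that are independent modulo $U$.
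Let $I$ be the set of their edges opposite to $o$.
Let $Y$ be the sum of $\deg_I(x)/v$ over the vertices $x$ of the $e$ random squares.
Then $\Exp Y \leq 4d\,\#I/(v(v-1)) \leq \#I/(12v)$.
By \eqref{eq:chernoff}, these vertices meet at most half of the edges in $I$, except with probability at most $2^{-\#I/(2v)}$.

\smallskip
Consider a step at which at least half of the edges in $I$ avoid the exposed vertices.
The cycle space of the graph on the unexposed vertices then has dimension at least $\#I/2$ modulo $U$.
Deleting the two vertices of $o$ and passing from $U$ to $U'$ leaves dimension at least $\#I/2 - 2v - d \geq k/4$.
The next square is uniform in the remaining complete bipartite graph.
For each base, at least $k/4$ of its at most $v^2$ squares lie outside $U'$, so the next square does so with conditional probability at least $k/(4v^2)$.
Using $e \geq d/8$, we get
\[
  \Exp\, 2^{-\rho} \leq 2^{-(k-2v)/(2v)} + \bigl( 1 - k/(8v^2) \bigr)^{d/8},
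\]
which is at most $v^{-100}$ if $C_0$ is large.
\end{proof}

Given cycles $\gamma_1, \ldots, \gamma_m$ of length $4d$, an \emph{item} is an arc of some $\gamma_j$ or the chain of an arc of a square.
In particular, every edge of $K$ is an item, up to sign.
There are at most $17v^4$ items.

\begin{lemma}[good cycles]
\label{lem:good}
There are linearly independent simple cycles $\gamma_1, \ldots, \gamma_m$ of length $4d$ with the following property, for some constant $C_1$.
Let $\cF$ be a family of at most $v^2-k-d$ items that includes long arcs of at least $v^2/2$ different cycles $\gamma_j$.
Let $\cP$ be a family of at most $2v^2$ arcs of the $\gamma_j$, which share no positions with each other or with the arcs in $\cF$.
If all members of $\cP$ lie in the span of $\cF$, then their total length is at most $C_1 v^2 \log v$.
\end{lemma}
\begin{proof}
Draw $m$ independent random cycles.
By Lemma~\ref{lem:arcs}~(ii), they are linearly independent with probability at least $1 - mv^{-100}$.

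\smallskip
We claim that with probability $1-o(1)$ the following holds: if $\cod U \geq k$ and $U$ contains long arcs of at least $v^2/2$ different cycles, then $U$ misses at least a tenth of all squares.
Suppose $U$ is a counterexample.
For some base, it misses fewer than a tenth of the squares with this base.
The others span a subspace $U_0 \subseteq U$ with $\cod U_0 \leq v^2/10 + 2v$.
Add to $U_0$ one long arc from each of $\lceil v^2/2 \rceil$ cycles, in the order of the cycles.
All intermediate spans have codimension at least $k$, and at least $v^2/4$ of the arcs do not enlarge the span.
Fix $U_0$, the positions of the arcs, and the subset of arcs that do not enlarge the span.
By Lemma~\ref{lem:arcs}~(ii), this event has probability at most $v^{-25v^2}$.
The number of choices is at most $v^2 2^{v^2} \cdot v^{4v^2} \cdot 2^{v^2} \leq v^{5v^2}$, which proves the claim.

\smallskip
The claim implies that the span of every family $\cF$ as in the lemma is thin.
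Now fix $\cF$ and $\cP$, specifying arcs by their positions, and suppose the total length of $\cP$ exceeds $C_1 v^2 \log v$.
The arcs in $\cP$ contain $e \geq \frac14 C_1 v^2 \log v - 4v^2$ whole blocks.
Condition on all choices other than the squares and coins of these blocks.
This determines the span $U$ of $\cF$.
If $U$ is thin, we apply Lemma~\ref{lem:arcs}~(i) to one arc after the other, and find that all of them lie in $U$ with probability at most $(39/40)^e$.
For large $C_1$ this is less than $v^{-14v^2}$, while there are at most $(17v^4+1)^{3v^2} \leq v^{13v^2}$ choices of $\cF$ and $\cP$.
\end{proof}

\subsection{Pieces}

Take the cycles of Lemma~\ref{lem:good} and complete them to a basis of $Z$ by adding squares.
Let $X$ be the union of $K$ with the cones over all cycles in this basis, each with its own new apex.
Then $X$ is a $2$-dimensional simplicial complex with at most $v^3$ simplices, and it is acyclic over $\F$.
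In particular, the columns of $\Delta_2$ are linearly independent.

\smallskip
The edges incident to an apex are called \emph{spokes}.
We identify each triangle with its position along the cycle and orient it accordingly.
The coefficient of a spoke in the boundary of a $2$-chain is then the difference between the coefficients of the two adjacent triangles.

\smallskip
Suppose we have canceled pivots of $\Delta_2$ with rows $R$ and columns $T$.
The rows of the spokes of one cone are dependent, so not all of them belong to $R$.
The spokes outside $R$ cut each cone into arcs, which we call \emph{pieces}.
A piece is \emph{full} if all its triangles belong to $T$, and \emph{open} otherwise.

\begin{lemma}[pieces]
\label{lem:pieces}
After any sequence of cancellations in $\Delta_2$, the following hold.
\begin{itemize}
 \item[(i)] Every open piece has exactly one triangle outside $T$.
 \item[(ii)] The full pieces and the edges of $K$ outside $R$ form a basis, $\cB$, of the $1$-chains of $K$.
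 \item[(iii)] Let $t \notin T$ be a triangle, $P$ its piece, and $P = \sum_{Q \in \cB} \alpha_Q Q$.
 The current column of $t$ is the boundary of the $2$-chain that equals $1$ on $P$, $0$ on all other open pieces, and $-\alpha_Q$ on each full piece $Q$.
 Its entry in the row of an edge $Q \in \cB$ is $\alpha_Q$.
\end{itemize}
\end{lemma}
\begin{proof}
A piece with $\ell$ triangles has $\ell-1$ inner spokes in $R$.
Their rows are supported on the piece and independent on $T$, which implies (i).
The $2$-chains supported on $T$ whose boundary vanishes on the spokes in $R$ are precisely the combinations of full pieces.
Since $\Delta_2[R,T]$ is invertible, taking the boundary and restricting it to $R$ maps this space isomorphically onto the span of the edges of $K$ in $R$.
This is (ii).
The $2$-chain in (iii) is $t$ plus a chain supported on $T$, and its boundary vanishes on $R$, so this boundary is the column of $t$ in the Schur complement.
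\end{proof}

\subsection{Progress in One Round}

Let $\Pi$ be the total length of the full pieces in the cones over $\gamma_1, \ldots, \gamma_m$.
An open piece can become part of a full piece only when its remaining triangle is canceled.
Hence, a set of cancellations increases $\Pi$ by at most the total length of the open pieces that contain its triangles.

\begin{lemma}[slow progress]
\label{lem:progress}
There is a constant $C_2$ such that every round that starts with $\Pi \geq 3.5\,dm$ increases $\Pi$ by at most $C_2 v^2 \log v$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pieces}~(ii), there are at most $v^2$ full pieces, so those that are not long contribute at most $dv^2$ to $\Pi$.
Therefore at least $(3.5\,m - v^2)/4 \geq 0.6\,v^2$ of the cycles $\gamma_j$ have a long full piece.

\smallskip
Suppose the round contains a pivot whose row is a spoke with open pieces on both sides.
By Lemma~\ref{lem:pieces}~(iii), the two pieces are different and the triangle of the pivot belongs to one of them.
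Canceling this pivot merges them into one open piece and leaves $\cB$ unchanged.
By Proposition~\ref{prop:split}, we may cancel all such pivots first.
We can thus assume that the round is a triangular list $(s_1,t_1), \ldots, (s_r,t_r)$ in which each $s_i$ is an edge in $\cB$ or a spoke that bounds a full piece.
Each member of $\cB$ accounts for at most two such rows, so $r \leq 2v^2$.
Write $P_i$ for the open piece of $t_i$, and set $w = 2(k+d)$.
If $r \leq w$, then $\Pi$ grows by at most $4dw$, so assume $r > w$.

\smallskip
Consider the last $w$ rows of the list.
Set aside the pieces $P_i$ with $i > r-w$, as well as those bounded by a spoke among these rows.
These are at most $2w$ pieces, of total length at most $8dw$.
For every other piece $P_i$, column $t_i$ vanishes in the last $w$ rows.
By Lemma~\ref{lem:pieces}~(iii), the coefficients of $P_i$ in the basis $\cB$ therefore satisfy $w$ equations that do not depend on $i$.
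Each has the form $\alpha_Q = 0$, or $\alpha_Q = \alpha_{Q'}$ for two different, adjacent full pieces.
Every coefficient occurs in at most two equations, so the system has rank at least $w/2$.

\smallskip
Let $\cF$ be obtained from $\cB$ by merging the pieces whose coefficients are declared equal and discarding the members whose coefficients are forced to vanish.
This is a family of at most $v^2 - w/2 = v^2-k-d$ items, and its span contains every $P_i$ that was not set aside.
At most $w$ cones are affected, so $\cF$ includes long arcs of at least $0.6\,v^2 - w \geq v^2/2$ cycles.
Lemma~\ref{lem:good} applies to those of the remaining $P_i$ that are arcs of the $\gamma_j$.
It follows that $\Pi$ grows by at most $C_1 v^2 \log v + 8dw = O(v^2 \log v)$.
\end{proof}

\begin{theorem}[deep simplicial complexes]
\label{thm:simplicial}
For every field $\F$ and all large $n$, there is a $2$-dimensional simplicial complex $X$ with at most $n$ simplices that is acyclic over $\F$ and satisfies $\MH(X) \geq cn^{1/3}/\log n$.
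\end{theorem}
\begin{proof}
Take the above complex for $v = \lfloor n^{1/3} \rfloor$, and consider rounds that reduce $\Delta_2$ to zero.
They cancel all triangles, so $\Pi$ starts at $0$ and ends at $4dm$.
Perform the cancellations one at a time; each increases $\Pi$ by at most $4d$.
Consider the last cancellation before which $\Pi < 3.5\,dm$.
Right after it, $\Pi < 3.5\,dm + 4d$, and from then on $\Pi \geq 3.5\,dm$.
Lemma~\ref{lem:progress} applies to the rest of the current round, by Proposition~\ref{prop:split}, and to all later rounds.
Hence
\[
  \MH(X) \geq h(\Delta_2) \geq \frac{dm/2 - 4d}{C_2 v^2 \log v} = \Omega \Bigl( \frac{v}{\log v} \Bigr). \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithm}
\label{sec:7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now fix a filter and write $\varphi = (\varphi^\circ, \varphi^\times)$ for a birth-death pair.
The pairs can be canceled in the order of decreasing birth, and also in the order of increasing death.
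The \emph{death relation} contains $(\varphi,\psi)$ if $\varphi^\circ$ is a facet of $\psi^\times$ just before $\varphi$ is canceled in the first order.
The \emph{birth relation} contains $(\varphi,\psi)$ if $\psi^\circ$ is a facet of $\varphi^\times$ just before $\varphi$ is canceled in the second.
By \cite[Theorem~8.1]{ELMS}, the depth poset is the transitive closure of the union of the two relations, and the algorithm given there takes cubic time.
Known tools from fast linear algebra improve this, as they do for persistence itself~\cite{MMS11}.
Let $\omega > 2$ be such that $n \times n$ matrices over $\F$, as well as Boolean ones, can be multiplied with $O(n^\omega)$ operations.

\begin{theorem}[matrix multiplication time]
\label{thm:algorithm}
The depth poset of a filtered Lefschetz complex with $n$ cells can be computed with $O(n^\omega)$ operations.
Conversely, the transitive closure of every acyclic relation on $m$ nodes is the depth poset of a filtered complex with $2m$ cells, which can be written down in $O(m^2)$ time.
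\end{theorem}
\begin{proof}
The birth-death pairs are determined by the ranks of the lower-left submatrices of $\Delta$ \cite[Section~5.2]{ELMS}.
They form the rank profile matrix of $\Delta$ with its rows reversed, which takes $O(n^\omega)$ operations to compute~\cite{DPS17}.
Define $M[\varphi,\psi] = \Delta[\varphi^\circ,\psi^\times]$.
If we sort the rows and columns by either of the two orders, the cancellations perform Gaussian elimination along the diagonal of $M$.
Hence $M = {\sf LU}$, with ${\sf L}$ lower unitriangular and ${\sf U}$ upper triangular.
For the first order, the death relation is the support of ${\sf U}$.
For the second, the birth relation is the transposed support of ${\sf L}$.
The two factorizations~\cite{BH74} and the transitive closure~\cite{FM71} take $O(n^\omega)$ operations.

\smallskip
For the converse, number the nodes so that $i < j$ whenever $i$ is related to $j$.
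Take $0$-cells $s_i$ and $1$-cells $t_i$, ordered as $s_m, \ldots, s_1, t_1, \ldots, t_m$.
Set $\Delta[s_i,t_j] = 1$ if $i = j$ or $i$ is related to $j$, and $0$ otherwise.
The birth-death pairs are the $(s_i,t_i)$, both orders list them by increasing $i$, and ${\sf U} = M$ while ${\sf L}$ is the identity.
\end{proof}

A Boolean matrix product can be read from the transitive closure of a relation with three layers.
Computing depth posets is therefore at least as hard as Boolean matrix multiplication.
Taking the relation to be a path gives a filter of height $n/2$ over every field, so the saving in Theorem~\ref{thm:upper} does require a choice of filter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and Outlook}
\label{sec:8}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The order of growth of the largest depth is now known for Lefschetz complexes and for regular CW complexes, over every field.
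Three questions remain.

\subsection{The Simplicial Exponent}

We expect that simplicial $2$-complexes also attain $\Theta(n/\lambda_p(n))$, but we have not been able to prove it.
The argument of Section~\ref{sec:5} needs each column to be much more random than its position in the order, and a triangle is not.
Section~\ref{sec:6} avoids this problem by paying for a full description of the pieces in every round, which is where the exponent drops to $1/3$.

\subsection{Constants and Explicit Examples}

We made no attempt to optimize the constants, and the deep complexes of Sections~\ref{sec:5} and~\ref{sec:6} are random.
It would be interesting to find an explicit family whose depth modulo $2$ grows polynomially, and to decide whether triangulations of a fixed manifold can be arbitrarily deep.

\subsection{Approximating the Depth}

Since an acyclic simplicial complex has Morse height at most one exactly if it is collapsible, computing the depth is NP-hard; see~\cite{FMS}.
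Our bounds show that the range of possible values is polynomially large, which raises the question of how well the depth can be approximated in polynomial time.

\end{document}
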